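\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Invariant Dirichlet series of finite order]
{On Dirichlet series of finite order invariant under all permutations of the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=\sum a_nn^{-s}$ be invariant under all permutations of the primes, and let
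$a_n=O(n^\delta)$ for every $\delta>0$. We prove that if $F$ continues
meromorphically to a half-plane $\re s>-\varepsilon$, $\varepsilon>0$, with finitely
many poles and polynomial growth, then $F$ is a polynomial in
$\zeta(s),\zeta(2s),\zeta(3s),\dots$. Neither an Euler product nor a functional
equation is assumed. The series with a given rate of growth form a
finite-dimensional space, for which we give a basis; in particular, $\zeta$ is
characterised by its symmetry and growth. We also determine the algebra of such
series that have finite order in the right half-plane, and show that every such
series, with no assumption on growth, continues along all paths in that half-plane
which avoid the zeros and poles of the functions $\zeta(ks)$. Applications are given
to the ring structure of the invariants and to error terms of summatory functions.
\end{abstract}

\maketitle

{\small\tableofcontents}

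\section{Introduction}

Bohr's substitution $x_p=p^{-s}$ turns a Dirichlet series into a power series with
one variable for each prime, see, e.g., \cite{DGMS}. The group $S_\mN$ of
permutations of the primes therefore acts on Dirichlet series, and one can ask for
the invariants. Brudnyi and Sasane \cite{BS} studied this question in four algebras
defined by boundedness conditions on $\mC_+=\{\re s>0\}$. They showed that only the
finite orbits of a group contribute to its invariants in these algebras
\cite[Thm.~2.6]{BS}, so that for $S_\mN$ itself only the constants remain.
However, $\zeta(s)$ is invariant under $S_\mN$, and so are the generating series of
the divisor functions, of the M\"obius function and of the primes.

To retain such examples, we replace boundedness by \emph{finite order}, that is,
polynomial growth in the vertical direction. This is the growth condition of the
classical summability theory of Dirichlet series, see \cite{HR,DS}. Formally, the
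invariants are all the power series in $\zeta(s)-1,\zeta(2s)-1,\dots$, and the
problem is to decide which of them have a continuation of finite order. We solve it
for coefficients satisfying the Ramanujan bound $a_n=O(n^\delta)$ for all
$\delta>0$. Our main result (Theorem~\ref{thm:main}) is an analytic counterpart of
the fundamental theorem on symmetric polynomials: the invariants that continue with
finite order past the imaginary axis form exactly the algebra
\[
\mC[\zeta(s),\zeta(2s),\zeta(3s),\dots].
\]
The rigidity sets in one variable at a time. Once a series has finite order past the
line $\re s=\frac1{2k}$, it depends polynomially on $\zeta(ks)$
(Theorem~\ref{thm:half}). These results are unconditional.

The closest earlier work concerns invariant \emph{Euler products}
$\prod_ph(p^{-s})$. Estermann \cite{Est} and Dahlquist \cite{Dah} factored them into
powers of the functions $\zeta(ks)$ and proved, under suitable assumptions on $h$,
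that either the factorisation is finite or the imaginary axis is a natural boundary.
For the prime zeta function, see Landau and Walfisz \cite{LW}. The same
factorisation underlies the recent study of bias and oscillation for ``fake
$\mu$'s'' in \cite{MMT,MY,Sar}. To our knowledge, no classification was known
without multiplicativity. In that generality the Estermann--Dahlquist alternative is
false, because singularities of different terms can cancel and there are entire
invariants which are not polynomials in the $\zeta(ks)$ (see
Section~\ref{sec:remarks}). Our theorem may also be compared with Hamburger's
characterisation of $\zeta$, see \cite{Ham,Per}, with permutation symmetry in place
of the functional equation.

The proofs draw on three known ideas. First, we apply Estermann's factorisation to a
generic Euler product, and estimate the result well enough to treat arbitrary
invariant coefficients. Second, we use the method of Bohr, Voronin \cite{Vor} and
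Bagchi \cite{Bag} to find heights at which the functions $\zeta(ks)$ behave
independently; joint universality theorems for such dependent shifts are due to
Pa\'nkowski \cite{Pan1,Pan2}. Third, we exclude transcendental dependence on
$\zeta(ks)$ by an auxiliary function modelled on that of Steinmetz \cite{Ste} in
Nevanlinna theory.

Section~\ref{sec:results} states the main theorems, and Section~\ref{sec:cons} their
consequences. The continuation theorem is proved in Section~\ref{sec:cont}.
Section~\ref{sec:limits} contains the facts on vertical limits that are used in
Sections~\ref{sec:half} and \ref{sec:main} to prove the two structure theorems. The
consequences are derived in Section~\ref{sec:last}.

\section{Basic Definitions and Results}\label{sec:results}

We write $s=\sigma+it$, $\mN_0=\mN\cup\{0\}$ and $\mC^*=\mC\setminus\{0\}$, and $p$
always denotes a prime. For a finitely supported sequence
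$\beta=(\beta_1,\beta_2,\dots)$ in $\mN_0$, put
\[
|\beta|=\sum_j\beta_j,\qquad \|\beta\|=\sum_jj\beta_j .
\]

\subsection{Invariant formal Dirichlet series}

The \emph{signature} of $n\in\mN$ is the partition formed by the exponents in its
prime factorisation. A formal series $\sum a_nn^{-s}$ is invariant under $S_\mN$ if
and only if $a_n$ depends only on the signature of $n$. Let $\Lambda$ be the algebra
of these series, and set
\[
Z_k=\zeta(ks),\qquad Y_k=Z_k-1,\qquad k\in\mN .
\]
Let $\mN_K$ be the set of $n\in\mN$, including $1$, in which every prime factor
occurs with exponent greater than $K$. Let $\Lambda_K\subset\Lambda$ consist of the
series supported on $\mN_K$.

Bohr's substitution identifies $\Lambda$ with the completion of the graded algebra
of symmetric functions, which is freely generated by the power sums
$\sum_px_p^k$. The transition from products of power sums to monomial symmetric
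functions is triangular and only merges parts of partitions, see
\cite[Ch.~I]{Mac}. Hence the power sums with $k>K$ generate $\Lambda_K$ in the same
sense. As the lowest term of $Y_k$ is the $k$th power sum, every $F\in\Lambda$ has
unique formal expansions
\begin{equation}\label{eq:formal}
F=\sum_\beta c_\beta Y^\beta=\sum_{m\in\mN_0^K}F_m\,Y_1^{m_1}\cdots Y_K^{m_K},
\qquad c_\beta\in\mC,\quad F_m\in\Lambda_K ,
\end{equation}
and $\Lambda_K$ consists of the power series in $Y_{K+1},Y_{K+2},\dots$.

\subsection{The algebras $\sR$ and $\sP_\theta$}

Let $\sR\subset\Lambda$ be the subalgebra of series with $a_n=O(n^\delta)$ for every
$\delta>0$, and let $\sR_K=\sR\cap\Lambda_K$. Series in $\sR$ converge absolutely
for $\sigma>1$, and series in $\sR_K$ do so for $\sigma>\frac1{K+1}$.

For $\theta\in\mR$, let $\sP_\theta$ be the algebra of those $F\in\sR$ that continue
meromorphically to $\sigma>\theta$ and have \emph{finite order} there. This means
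that for every $\theta'>\theta$ there are $A$ and $T$ such that
\[
|F(s)|\le|t|^A\quad\text{for }\sigma\ge\theta',\ |t|\ge T .
\]
Each $Z_k$ belongs to every $\sP_\theta$.

\subsection{Continuation to $\mC_+$}

Let $\Sigma$ be the set of zeros and poles of $Z_1,Z_2,\dots$ in $\mC_+$. It is a
discrete subset of $\mC_+$.

\begin{theorem}\label{thm:cont}
Every $F\in\sR$ continues analytically from $\sigma>1$ along every path in
$\mC_+\setminus\Sigma$. If $F$ continues meromorphically to a neighbourhood of the
positive real axis, then its continuation to $\mC_+\setminus\Sigma$ is
single-valued.
\end{theorem}

\subsection{Structure of the algebras $\sP_\theta$}

\begin{theorem}\label{thm:half}
If $k\in\mN$ and $\theta<\frac1{2k}$, then
\[
\sP_\theta\subset\sR_k[Z_1,\dots,Z_k]\subset\sP_{1/(k+1)} .
\]
Consequently, $\sP_0=\bigcap_{k\ge1}\sR_k[Z_1,\dots,Z_k]$.
\end{theorem}

Our main result is the following.

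\begin{theorem}\label{thm:main}
For every $\theta<0$,
\[
\sP_\theta=\mC[\zeta(s),\zeta(2s),\zeta(3s),\dots].
\]
More precisely, let $\theta<-\varepsilon<0$ and $A\ge0$. The space of all
$F\in\sP_\theta$ with $F(-\varepsilon+it)=O(|t|^A)$ as $|t|\to\infty$ has as a basis
the finitely many products
\[
\prod_j\zeta(js)^{\beta_j}\quad\text{with}\quad
\tfrac12|\beta|+\varepsilon\|\beta\|\le A .
\]
\end{theorem}

\subsection{Remarks}\label{sec:remarks}

\begin{enumerate}[leftmargin=*]
\item The condition $\theta<0$ is sharp, since
$\sum_kY_k=\sum_{n\ge2}(n^s-1)^{-1}$ belongs to $\sP_0$ and is not a polynomial in
the $Z_k$.

\item The growth condition cannot be omitted. The function
\[
H(s)=\big(\zeta(s)-\zeta(\tfrac12)\big)\big(\zeta(2s)-\zeta(2)\big)
\]
is entire and belongs to $\sR$. If the numbers $0<c_j\le\exp(-2^j)$ decrease fast
enough, then $G=\sum_jc_jH^j$ is entire and belongs to $\sR$, but it has unbounded
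degree in $Y_1$. Under the Riemann hypothesis, $G(ks)\in\sP_{1/(2k)}$ by
\cite[Thm.~14.2]{Tit}, so the threshold in Theorem~\ref{thm:half} is then sharp too.

\item The theorems hold for any subgroup of $S_\mN$ that is $m$-transitive for all
$m$, since it has the same invariants. Other groups with infinite orbits are not
treated here. We do not know whether the Ramanujan bound in Theorem~\ref{thm:main}
can be replaced by convergence in some half-plane.
\end{enumerate}

\section{Properties of Invariant Dirichlet Series of Finite Order}\label{sec:cons}

\subsection{A characterisation of the zeta function}

\begin{corollary}\label{cor:zeta}
Let $\theta<-\varepsilon<0$ and $F\in\sP_\theta$. If $F(-\varepsilon+it)=O(|t|^A)$
for some $A<\frac12+2\varepsilon$, then $F=a+b\zeta$ with $a,b\in\mC$.
\end{corollary}

\subsection{Ring-theoretic properties}

Write $\sP$ for the algebra $\sP_\theta$, $\theta<0$. The questions considered in
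\cite[Sect.~3]{BS} for finite orbits can now be answered for $\sP$. Here
$\mathrm E_n$ is the group generated by the elementary matrices.

\begin{corollary}\label{cor:ring}
The units of $\sP$ are the nonzero constants, and its characters are parametrised by
$\mC^\mN$. The ring $\sP$ is projective free and has infinite Bass stable rank. We
have $\mathrm{SL}_n(\sP)=\mathrm E_n(\sP)$ for $n\ge3$, but not for $n=2$. For no
$n\ge2$ is there a bound on the number of unitriangular factors needed to represent
the elements of $\mathrm E_n(\sP)$.
\end{corollary}

\subsection{Summatory functions}

By a \emph{main term} we mean a finite linear combination $M(x)$ of functions
$x^\rho(\log x)^m$ with $\re\rho\le1$ and $m\in\mN_0$. Let $\omega(n)$ be the number
of distinct prime factors of $n$.

\begin{corollary}\label{cor:sums}
Let $F=\sum a_nn^{-s}\in\Lambda$, let $M$ be a main term, and put
$\Delta(x)=\sum_{n\le x}a_n-M(x)$.
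\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $F\in\sR$ and $\Delta(x)=O(x^\theta)$ with $\theta<\frac1{2k}$, then
$F\in\sR_k[Z_1,\dots,Z_k]$. In particular, if $\theta<\frac12$, then there are
$d\in\mN$ and $b_1,\dots,b_d\in\mC$ such that $a_n=\sum_{j=1}^db_j\,j^{\omega(n)}$
for all squarefree $n>1$.
\item If $\Delta(x)=O(x^\delta)$ for every $\delta>0$, then $F$ is a finite linear
combination of $1,\zeta(s),\zeta(2s),\dots$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

\subsection{Holomorphic families of invariant series}

For a domain $U\subset\mC^K$, let $\cH(U)$ be the algebra of functions
\[
\Psi(w;s)=\sum_{n\in\mN_K}b_n(w)n^{-s},\qquad w\in U,\quad\sigma>\tfrac1{K+1},
\]
where $b_n$ is holomorphic on $U$, depends only on the signature of $n$, and is
$O(n^\delta)$ locally uniformly in $w$ for every $\delta>0$. Put
$\cH_K=\cH((\mC^*)^K)$. By the Cauchy estimates, Taylor and Laurent coefficients of
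$\Psi\in\cH_K$ with respect to a variable $w_j$ again belong to $\cH_K$. So does
$\Psi/(w_j-1)^N$, if $\Psi$ vanishes to order $N$ at $w_j=1$. Wherever it is
defined, we write
\[
\Psi^\sharp(s)=\Psi\big(Z_1(s),\dots,Z_K(s);s\big).
\]

\begin{lemma}\label{lem:unique}
Let $(1,\dots,1)\in U$, and let $\Psi\in\cH(U)$ have the Taylor expansion
$\sum_m(w-1)^m\Psi_m$ at this point. Then $\Psi_m\in\sR_K$, and for large $\sigma$
the function $\Psi^\sharp$ is the sum of the Dirichlet series
$\sum_m\Psi_mY^m\in\Lambda$. In particular, $\Psi^\sharp=0$ only if $\Psi=0$, and
$\Psi$ is a polynomial in $w_j$ if and only if $\Psi^\sharp$ has bounded degree in
$Y_j$.
\end{lemma}

\begin{proof}
For some $r>0$, the $n$th coefficient of $\Psi_m$ is $O_\delta(r^{-|m|}n^\delta)$.
Since $Y_j$ has nonnegative coefficients and $Y_j(\sigma)\to0$ as
$\sigma\to\infty$, the multiple series converges absolutely for large $\sigma$. The
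last assertions follow from the uniqueness of \eqref{eq:formal}.
\end{proof}

\subsection{Expansion in the logarithms of the $Z_k$}

Put $\ell_k=\log Z_k$ and $\ell=(\ell_1,\dots,\ell_K)$.

\begin{proposition}\label{prop:log}
For every $F\in\sR$ and $K\in\mN$ there is $\Theta\in\cH(\mC^K)$ such that
$F(s)=\Theta(\ell(s);s)$ for $\sigma>1$.
\end{proposition}

\begin{proof}
For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, let $m_\lambda$ be the
sum of $n^{-s}$ over all $n$ of signature $\lambda$, so that
$F=\sum a_\lambda m_\lambda$. Put
\[
W(\lambda)=\prod_i(i+1)^{\lambda_i}.
\]
The $i$th prime lies between $i+1$ and $(i+1)^2$. Hence the least integer of
signature $\lambda$ lies between $W(\lambda)$ and $W(\lambda)^2$, and
$a_\lambda=O(W(\lambda)^\varepsilon)$ for all $\varepsilon>0$. Rearranging the parts
of $\lambda$, or inserting zeros between them, cannot decrease the product defining
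$W$. By interlacing the parts of two partitions we get
\begin{equation}\label{eq:W}
W(\lambda\cup\mu)\le W(\lambda)^2W(\mu)^2 .
\end{equation}

Let $u_1,u_2,\dots$ be indeterminates, with $u_j$ of weight $j$. Put $u_0=1$,
$u^\lambda=\prod_iu_{\lambda_i}$ and $T(x)=\sum_{j\ge0}u_jx^j$. The coefficient
$b_k$ of $x^k$ in $\log T$ is a polynomial of weight $k$. Define polynomials
$\gamma_k$ by $\sum_{d\mid k}d\gamma_d=kb_k$. All monomials of $\gamma_k$ have weight
between $1$ and $k$, and
\[
T(x)\prod_{k\le K}(1-x^k)^{\gamma_k}=1+\sum_{j>K}g_j(u)x^j
\]
for some polynomials $g_j$. Taking $x=p^{-s}$ and multiplying over $p$, we obtain
\[
\sum_\lambda u^\lambda m_\lambda
=\exp\Big(\sum_{k\le K}\gamma_k\ell_k\Big)\sum_\nu g_{\nu_1}\cdots g_{\nu_r}m_\nu,
\]
where $\nu=(\nu_1,\dots,\nu_r)$ runs over the partitions with all parts greater than
$K$. Thus $m_\lambda=\sum_\nu c_{\lambda\nu}(\ell)m_\nu$ in $\Lambda$, where the
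polynomial $c_{\lambda\nu}(L)$ is the coefficient of $u^\lambda$ in
$\exp(\sum\gamma_kL_k)\prod_ig_{\nu_i}$.

Let a tilde denote the replacement of all coefficients of a polynomial by their
moduli. We claim that for all $R,\eta>0$,
\begin{equation}\label{eq:claim}
S_\nu:=\sum_\lambda|a_\lambda|\,\tilde c_{\lambda\nu}(R,\dots,R)\le CW(\nu)^{3\eta}.
\end{equation}
Here and below, $C$ may depend on $F,K,R,\eta$, but not on $\nu$.

Write $E(x;u)=\prod_{k\le K}(1-x^k)^{-\tilde\gamma_k}=\sum_jE_j(u)x^j$. This series
has nonnegative coefficients, and $g_n$ is majorised coefficientwise by
$\sum_{j\le n}u_{n-j}E_j$. So $\tilde c_{\lambda\nu}(R,\dots,R)$ is at most the
coefficient of $u^\lambda$ in
\[
\sum_{j_1\le\nu_1,\dots,j_r\le\nu_r}\Big(\prod_iu_{\nu_i-j_i}\Big)
\Big(e^{R\sum\tilde\gamma_k}\prod_iE_{j_i}\Big).
\]
The first bracket is a monomial $u^{\lambda'}$ with $W(\lambda')\le W(\nu)$. A
monomial $u^\mu$ of weight $q$ in the second bracket has $W(\mu)\le(q+1)^q$. Choose
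$\varepsilon\le\eta/2$ so small that $B:=1/(3\varepsilon)>K+1/\eta$. By
\eqref{eq:W} and Stirling's formula,
\[
|a_{\lambda'\cup\mu}|\le CW(\nu)^{\eta}(q+1)^{2\varepsilon q}
\le CW(\nu)^\eta\int_1^\infty\rho^qe^{-\rho^B}d\rho .
\]
Put $u(\rho)=(\rho,\rho^2,\dots,\rho^K)$. As $\tilde\gamma_k(u(\rho))\le C\rho^k$ for
$\rho\ge1$, summation gives
\begin{equation}\label{eq:integral}
S_\nu\le CW(\nu)^\eta\int_1^\infty e^{-\rho^B+C\rho^K}
\prod_{i=1}^r\sum_{j\le\nu_i}E_j(u(\rho))\,d\rho .
\end{equation}
With $y_i=(i+1)^\eta\ge2^\eta$, we have
\[
\sum_{j\le\nu_i}E_j(u(\rho))\le y_i^{\nu_i}E(1/y_i;u(\rho))
\le y_i^{\nu_i}\exp\big(C+C(\rho/y_i)^K\big).
\]
At most $\rho^{1/\eta}$ indices satisfy $y_i<\rho$, so
$\sum_{i\le r}(\rho/y_i)^K\le r+\rho^{K+1/\eta}$. By the choice of $B$, the integral
in \eqref{eq:integral} is at most $Ce^{Cr}W(\nu)^\eta$. Finally,
$e^{Cr}=O(W(\nu)^\eta)$ because $W(\nu)\ge(r+1)!$. This proves \eqref{eq:claim}.

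It follows that
$\Theta(L;s)=\sum_\nu\big(\sum_\lambda a_\lambda c_{\lambda\nu}(L)\big)m_\nu(s)$
belongs to $\cH(\mC^K)$. The series $\ell_k$ have nonnegative coefficients and
converge for $\sigma>1$. Hence \eqref{eq:claim} also justifies the rearrangement
that gives $\Theta(\ell(s);s)=\sum a_\lambda m_\lambda(s)$ there.
\end{proof}

\subsection{Monodromy}

\begin{proposition}\label{prop:mono}
Suppose that $F\in\sR$ continues meromorphically to a neighbourhood of the half-line
$[\frac1K,\infty)$. Then $F=\Phi^\sharp$ for some $\Phi\in\cH_K$. In particular, the
coefficients $F_m$ in \eqref{eq:formal} belong to $\sR_K$.
\end{proposition}

\begin{proof}
The function $\zeta$ has no zeros on $(0,\infty)$. Take a half-strip around
$[\frac1K,\infty)$, contained in $\sigma>\frac1{K+1}$, in which $F$ is meromorphic
and $Z_1,\dots,Z_K$ have no zeros. Continue the identity of
Proposition~\ref{prop:log} along a loop in this half-strip that winds once around
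$\frac1k$ and around no other point $\frac1j$. Then $F$ and the $\ell_j$ with
$j\ne k$ return to their values, while $\ell_k$ decreases by $2\pi i$. So
$\Theta(L-2\pi i\mathbf e_k;s)-\Theta(L;s)$, with $\mathbf e_k$ the $k$th unit
vector, vanishes at $L=\ell(s)$. Lemma~\ref{lem:unique}, applied with $L=\log w$
near $w=(1,\dots,1)$, shows that it vanishes identically. Therefore
$\Theta(L;s)=\Phi(e^{L_1},\dots,e^{L_K};s)$ with $\Phi\in\cH_K$. The last assertion
follows from the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
A path in $\mC_+\setminus\Sigma$ lies in $\sigma>\frac1{K+1}$ for some $K$. The
functions $\ell_k$ continue along it, and hence so does $\Theta(\ell(s);s)$. Under
the additional assumption, this continuation is the single-valued function
$\Phi^\sharp$.
\end{proof}

\section{Vertical Limits}\label{sec:limits}

Let $\zeta_y(z)=\prod_{p\le y}(1-p^{-z})^{-1}$. We use two classical facts. The
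first follows from the functional equation, see \cite[Sect.~4.12]{Tit}. The second
is Bohr's approximation by partial Euler products, a consequence of the mean square
theorem for $\zeta$, see \cite[Chs.~VII, XI]{Tit} and \cite{Bag}.
\begin{itemize}
\item[(F1)] Uniformly for bounded real $x$, as $t\to+\infty$,
\[
|\zeta(x+it)|=(1+o(1))\,(t/2\pi)^{1/2-x}\,|\zeta(1-x+it)|.
\]
\item[(F2)] For a compact set $S\subset\{\re z>\frac12\}$ and $\varepsilon>0$, the
upper density of the set of $\tau>0$ with
$\max_{z\in S}|\zeta(z+i\tau)-\zeta_y(z+i\tau)|>\varepsilon$ tends to $0$ as
$y\to\infty$.
\end{itemize}

\subsection{Limits of the functions $Z_j$}

Let $\mT$ be the unit circle. Let $\mX$ be the set of completely multiplicative
$\chi:\mN\to\mT$ such that, for every $j\in\mN$, the series
\[
\log\zeta(z,\chi^j):=-\sum_p\log\big(1-\chi(p)^jp^{-z}\big)
\]
converges locally uniformly in $\re z>\frac12$. The functions $\zeta(z,\chi^j)$ are
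then holomorphic and zero-free there. If the $\chi(p)$ are independent random
variables, uniformly distributed for all large $p$, then $\chi\in\mX$ almost surely.
Indeed, $\sum_p\chi(p)^jp^{-x}$ converges almost surely for each rational
$x>\frac12$ by Kolmogorov's theorem.

A sequence $\tau_n\to+\infty$ is \emph{attached} to $\chi\in\mX$ if
$p^{-i\tau_n}\to\chi(p)$ for all $p$ and, for all $j$,
$\zeta(z+ij\tau_n)\to\zeta(z,\chi^j)$ locally uniformly in $\re z>\frac12$. The next
two lemmas are standard in kind; we prove them in the form we need.

\begin{lemma}\label{lem:recur}
Every $\chi\in\mX$ has an attached sequence. It can be chosen outside any given set
of density zero.
\end{lemma}

\begin{proof}
Fix $J\in\mN$, a compact set $S\subset\{\re z>\frac12\}$ and $\varepsilon>0$. Let
$v_p\in\mT$ be independent and uniformly distributed. For $y>y_0$, consider the
following open conditions, required for all $j\le J$ and $z\in S$:
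\begin{itemize}
\item[(i)] $|v_p-\chi(p)|<\varepsilon$ for $p\le y_0$, and
$\big|\log\zeta(z,\chi^j)+\sum_{p\le y_0}\log(1-v_p^jp^{-z})\big|<\varepsilon$;
\item[(ii)] $\big|\sum_{y_0<p\le y}\log(1-v_p^jp^{-z})\big|<\varepsilon$.
\end{itemize}
For large $y_0$, condition (i) holds at $v_p=\chi(p)$, so it has probability
$\kappa>0$. By orthogonality and the area mean value inequality, the maximum over
$S$ of the sum in (ii) has mean square $O(\sum_{p>y_0}p^{-2x})$ for some
$x>\frac12$. So for large $y_0$, condition (ii) has probability at least $\frac12$,
whatever $y$ is. The two conditions are independent. By the Kronecker--Weyl theorem,
they hold with $v_p=p^{-i\tau}$ on a set of $\tau$ of lower density at least
$\kappa/2$. By (F2), we can choose $y$ so that on a subset of lower density at least
$\kappa/4$ we also have $|\zeta(z+ij\tau)-\zeta_y(z+ij\tau)|\le\varepsilon$ for all
$j\le J$ and $z\in S$. It remains to let $J,y_0\to\infty$ and $\varepsilon\to0$,
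with $S$ exhausting the half-plane, and to pick a large $\tau$ from each of these
sets.
\end{proof}

\begin{lemma}\label{lem:free}
Let $J\subset\mN$ be finite, let $\frac12<\re z_j\le1$ for $j\in J$, and let $y>0$.
The points $(\zeta(z_j,\chi^j))_{j\in J}$, where $\chi\in\mX$ and $\chi(p)=1$ for
$p\le y$, are dense in $(\mC^*)^J$.
\end{lemma}

\begin{proof}
Fix a target $(e^{a_j})_{j\in J}$. We may increase $y$, and so make
$\eta=\max_j\sum_{p>y}p^{-2\re z_j}$ as small as we wish. Put
$b_j=a_j+\sum_{p\le y}\log(1-p^{-z_j})$. Choose $y'$ such that
$S_j:=\sum_{y<p\le y'}p^{-\re z_j}>2|J||b_j|$ for all $j$, and set
$c_{j,p}=b_jp^{i\im z_j}/S_j$. Let the $\chi(p)$ be independent, equal to $1$ for
$p\le y$, uniformly distributed for $p>y'$, and with density
\[
1+2\re\sum_{j\in J}c_{j,p}\bar v^{\,j},\qquad v\in\mT,
\]
for $y<p\le y'$. In the last range, $\chi(p)^j$ has mean $c_{j,p}$. Thus
$\sum_{p>y}\chi(p)^jp^{-z_j}$ has mean $b_j$ and variance at most $\eta$. The higher
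terms of the logarithms contribute $O(\eta)$. By Chebyshev's inequality, with
positive probability $\log\zeta(z_j,\chi^j)=a_j+O_J(\sqrt\eta)$ for all $j\in J$.
\end{proof}

Let $(\tau_n)$ be attached to $\chi$. By the definition and (F1), we have locally
uniformly
\begin{align}
Z_j(s+i\tau_n)&\to V_j(s):=\zeta(js,\chi^j)&&\text{if }j\sigma>\tfrac12,
\label{eq:right}\\
\frac{|Z_j(s+i\tau_n)|}{\tau_n^{1/2-j\sigma}}&\to
U_j(s):=\Big(\frac j{2\pi}\Big)^{\frac12-j\sigma}|\zeta(1-j\bar s,\chi^j)|
&&\text{if }j\sigma<\tfrac12 .\label{eq:left}
\end{align}
Both limits are continuous and nowhere zero. Also, for
$\Psi=\sum b_m(w)m^{-s}\in\cH_K$, dominated convergence gives, locally uniformly,
\begin{equation}\label{eq:twist}
\Psi(w;s+i\tau_n)\to\Psi(w;s,\chi):=\sum_mb_m(w)\chi(m)m^{-s}.
\end{equation}

\subsection{Absence of cancellation}

Let $0\le h<K$. Consider a nonzero $\Psi\in\cH_K$ that is a polynomial in
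$w_1,\dots,w_h$, say
\begin{equation}\label{eq:poly}
\Psi=\sum_{\alpha\in\cA}w_1^{\alpha_1}\cdots w_h^{\alpha_h}\Psi_\alpha,
\end{equation}
where $\cA\subset\mN_0^h$ is finite and the $\Psi_\alpha\in\cH_K$ are nonzero and
independent of $w_1,\dots,w_h$. Put
\[
e_\alpha(\sigma)=\sum_j\alpha_j(\tfrac12-j\sigma)=\tfrac12|\alpha|-\sigma\|\alpha\|,
\qquad e(\sigma)=\max_{\alpha\in\cA}e_\alpha(\sigma).
\]
Call $\sigma\in(\frac1{K+1},1)$ \emph{admissible} if $h\sigma<\frac12$, and
$j\sigma>\frac12$ for every $j>h$ such that $\Psi$ depends on $w_j$. For such
$\sigma$ we have $e(\sigma)\ge0$. By \eqref{eq:right}--\eqref{eq:twist}, along any
attached sequence,
\begin{equation}\label{eq:upper}
\Psi^\sharp(s+i\tau_n)=O(\tau_n^{e(\sigma)})
\end{equation}
locally uniformly where $\sigma$ is admissible. This bound is attained.

\begin{lemma}\label{lem:dom}
Let $\sigma_0$ be admissible. There are a point $s_0$ with $\re s_0=\sigma_0$ and
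$|\im s_0|$ as small as desired, a character $\chi\in\mX$, an index $\alpha^*\in\cA$
with $e_{\alpha^*}(\sigma_0)=e(\sigma_0)$, and $c,r>0$, such that for every sequence
attached to $\chi$ and all large $n$,
\[
|\Psi^\sharp(s+i\tau_n)|\ge c\,\tau_n^{e_{\alpha^*}(\sigma)}
\quad\text{whenever }|s-s_0|\le r,\ \sigma\ge\sigma_0 .
\]
\end{lemma}

\begin{proof}
Let $\cA_0=\{\alpha\in\cA:e_\alpha(\sigma_0)=e(\sigma_0)\}$. Among the elements of
$\cA_0$ with least $\|\alpha\|$, let $\alpha^*$ be the lexicographically largest.
Then $\alpha^*$ is the unique maximiser on $\cA_0$ of some real linear form
$\sum\xi_j\alpha_j$.

Put $K'=\lfloor1/\sigma_0\rfloor$. Then $h\le K'\le K$ and
$\sigma_0>\frac1{K'+1}$. The functions
\[
f_\alpha(v;s)=\Psi_\alpha\big(v_1,\dots,v_{K'},Z_{K'+1}(s),\dots,Z_K(s);s\big)
\]
are holomorphic for $v\in(\mC^*)^{K'}$ and $\sigma>\frac1{K'+1}$. Since
$\Psi_{\alpha^*}^\sharp\ne0$ by Lemma~\ref{lem:unique}, $f_{\alpha^*}$ is not
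identically zero. Hence $f_{\alpha^*}(v;s_0)\ne0$ for some $v$ and some $s_0$ of the
required kind.

Let $X$ be large. We apply Lemma~\ref{lem:free} with $z_j=1-j\bar s_0$ for $j\le h$,
and with $z_j=js_0$ for those $j$ with $h<j\le K'$ for which $\Psi$ depends on $w_j$.
It gives $\chi\in\mX$, equal to $1$ on the primes $p\le y$, such that $U_j(s_0)$ is
within a factor $2$ of $X^{\xi_j}$ for the first group of indices, and $V_j(s_0)$ is
as close as we wish to $v_j$ for the second. By absolute convergence, if $y$ is
large, then $V_j(s_0)$ is close to $Z_j(s_0)$ for $j>K'$, and
$\Psi_\alpha(\cdot\,;s_0,\chi)$ is close to $\Psi_\alpha(\cdot\,;s_0)$ on compact
sets. Thus, for any $X$, we can arrange that the functions
\[
B_\alpha(s)=\Psi_\alpha(V(s);s,\chi)=\lim_n\Psi_\alpha^\sharp(s+i\tau_n)
\]
are as close as we wish to $f_\alpha(v;s_0)$ at $s=s_0$. For large $X$ this gives
\[
U^{\alpha^*}|B_{\alpha^*}|>2\sum_{\alpha\in\cA_0\setminus\{\alpha^*\}}
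U^\alpha|B_\alpha|
\]
at $s_0$, and hence on a small closed disc around $s_0$. Shrink the disc so that
$e_\alpha<e_{\alpha^*}$ on it for all $\alpha\notin\cA_0$. For $\alpha\in\cA_0$ and
$\sigma\ge\sigma_0$ we have $e_\alpha(\sigma)\le e_{\alpha^*}(\sigma)$, because
$\|\alpha^*\|$ is least. So by \eqref{eq:left}, uniformly on the right half of the
disc,
\[
|\Psi^\sharp(s+i\tau_n)|\ge\tau_n^{e_{\alpha^*}(\sigma)}
\big(\tfrac12U^{\alpha^*}|B_{\alpha^*}|-o(1)\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:half}}\label{sec:half}

The second inclusion holds because series in $\sR_k$ converge absolutely for
$\sigma>\frac1{k+1}$. The formula for $\sP_0$ follows from the two inclusions. We
prove the first inclusion by induction on $k$.

Let $0\ne F\in\sP_\theta$ with $\theta<\sigma_k:=\frac1{2k}$, and put $K=2k$. By
Proposition~\ref{prop:mono}, there is $\Phi\in\cH_K$ such that $F=\Phi^\sharp$ for
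$\sigma>\max\{\theta,\frac1{K+1}\}$, $s\notin\Sigma$. By the induction hypothesis
(void if $k=1$) and Lemma~\ref{lem:unique},
\[
\Phi=\sum_{\alpha\in\cA}w^\alpha\Phi_\alpha,
\]
where $\cA\subset\mN_0^{k-1}$ is finite and the $\Phi_\alpha$ are independent of
$w_1,\dots,w_{k-1}$. It suffices to show that $\Phi$ is a polynomial in $w_k$.
Indeed, $F$ then has bounded degree in $Y_1,\dots,Y_k$, and its coefficients belong
to $\sR_k$ by Proposition~\ref{prop:mono} with $k$ in place of $K$.

Fix a closed disc $\mathcal D$ with centre $\sigma_k$ and radius $r_0$, on which
\[
\max\{\theta,\tfrac1{2k+1}\}<\sigma<1,\qquad(k-1)\sigma<\tfrac12 .
\]
Then $(k+1)\sigma>\frac12$ on $\mathcal D$. Fix $A$ such that $|\alpha|\le2A$ for
$\alpha\in\cA$, and $F(s+i\tau)=O(\tau^A)$ for $s\in\mathcal D$ as $\tau\to+\infty$.

\subsection{$\Phi$ is a Laurent polynomial in $w_k$}

Choose $N\in\mN$ with $Nkr_0>18A$, and put $D=N|\cA|$. Let $\cH'\subset\cH_K$ be the
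integral domain of functions independent of $w_1,\dots,w_k$. A homogeneous system of
$D$ linear equations in $D+1$ unknowns over $\cH'$ has a nonzero solution. So there
is a nonzero $Q\in\cH'[w_k]$ of degree at most $D$ such that, for each
$\alpha\in\cA$, the Taylor coefficients of $Q\Phi_\alpha$ at $w_k=1$ of orders
$D+1,\dots,D+N$ vanish. Let $P_\alpha\in\cH'[w_k]$ be the Taylor polynomial of
$Q\Phi_\alpha$ of order $D$. Then
\begin{equation}\label{eq:aux}
\Psi=\frac{Q\Phi-\sum_\alpha w^\alpha P_\alpha}{(w_k-1)^{D+N}}
\end{equation}
belongs to $\cH_K$ and is a polynomial in $w_1,\dots,w_{k-1}$ with exponents in
$\cA$. We claim that $\Psi=0$.

Let $(\tau_n)$ be attached to any $\chi\in\mX$. For $s\in\mathcal D$, put
\[
G_n(s)=\Psi^\sharp(s+i\tau_n),\qquad z=Z_k(s+i\tau_n).
\]
For large $n$, the values $Z_j(s+i\tau_n)$, $k<j\le K$, stay in a compact subset of
$\mC^*$ by \eqref{eq:right}, and the monomials $Z^\alpha(s+i\tau_n)$, $\alpha\in\cA$,
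are $O(\tau_n^A)$ by \eqref{eq:left}. Since $\Psi\in\cH_K$, the function $G_n$ is
holomorphic where $z\ne0$, and it is $O(\tau_n^A)$ where $|z-1|\le\frac12$. On the
other hand, \eqref{eq:aux} gives
\[
\Psi^\sharp=\frac{Q^\sharp F-\sum_\alpha Z^\alpha P_\alpha^\sharp}{(Z_k-1)^{D+N}} .
\]
This shows that $G_n$ is holomorphic also where $z=0$, and that it is
$O(\tau_n^A(1+|z|)^{-N})$ where $|z-1|\ge\frac12$. Thus $G_n$ is holomorphic on all
of $\mathcal D$, and
\[
G_n(s)=O\big(\tau_n^A(1+|z|)^{-N}\big),\qquad s\in\mathcal D .
\]

Consider the arc of $\partial\mathcal D$ where $\sigma\le\sigma_k-r_0/2$. By
\eqref{eq:left}, $|z|\ge c\tau_n^{kr_0/2}$ on it for some $c>0$. The arc is a third
of the circle, so by Harnack's inequality its harmonic measure is at least $\frac19$
at all points with $|s-\sigma_k|\le r_0/2$. The two-constants theorem gives
\begin{equation}\label{eq:small}
G_n(s)=O\big(\tau_n^{A-Nkr_0/18}\big)=o(1),\qquad|s-\sigma_k|\le r_0/2 .
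\end{equation}
If $\Psi\ne0$, apply Lemma~\ref{lem:dom} with $h=k-1$, $\sigma_0=\sigma_k+r_0/4$ and
$|\im s_0|\le r_0/4$. Since $e(\sigma_0)\ge0$, we obtain $\chi$ for which
$|G_n(s_0)|$ is bounded away from zero. This contradicts \eqref{eq:small} and proves
the claim.

Hence $Q\Phi_\alpha=P_\alpha$ for all $\alpha$. For a dense set of
$(w_{k+1},\dots,w_K,s)$, the polynomial $Q$ in $w_k$ is nonzero. There $\Phi_\alpha$
is a rational function of $w_k$ of degree at most $D$ with no poles in $\mC^*$. So
its Laurent coefficients of index outside $[-D,D]$ vanish on a dense set, and hence
identically. We conclude that
\[
\Phi=\sum_{j=m}^Dw_k^j\Psi_j,\qquad\Psi_m\ne0,
\]
where the $\Psi_j\in\cH_K$ are independent of $w_k$ and polynomial in
$w_1,\dots,w_{k-1}$.

\subsection{There are no negative powers}

Suppose that $m<0$. As $\Psi_m$ does not depend on $w_k$, the abscissa $\sigma_k$ is
admissible for it, with $h=k-1$. Lemmas~\ref{lem:dom} and \ref{lem:recur} give a
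sequence $(\tau_n)$ and an open disc $\mathcal D'\subset\mathcal D$, centred on the
line $\sigma=\sigma_k$, such that for large $n$ the function
$\Psi_m^\sharp(s+i\tau_n)$ has no zeros in $\mathcal D'\cap\{\sigma\ge\sigma_k\}$.
In the identity
\[
\Psi_m^\sharp=Z_k^{-m}F-\sum_{j>m}Z_k^{j-m}\Psi_j^\sharp,
\]
the functions $F$ and $\Psi_j^\sharp$ are holomorphic on $\mathcal D'+i\tau_n$, and
all exponents of $Z_k$ are positive. Hence $Z_k(s+i\tau_n)$ has no zeros in
$\mathcal D'\cap\{\sigma\ge\sigma_k\}$ either. The nontrivial zeros of $\zeta$ are
symmetric about the critical line, so it has no zeros in $\mathcal D'$.

The functions
\[
\frac{\log|Z_k(s+i\tau_n)|}{\log\tau_n}
\]
are therefore harmonic on $\mathcal D'$. They are uniformly bounded above, since
$\zeta$ has finite order. By \eqref{eq:right} and \eqref{eq:left}, they tend to $0$
where $\sigma>\sigma_k$, and to $\frac12-k\sigma$ where $\sigma<\sigma_k$. By
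Harnack's inequality, a subsequence converges to a harmonic function on
$\mathcal D'$. This function vanishes on an open set but not identically, which is
impossible. Thus $m\ge0$, and the theorem is proved.\hfill$\Box$

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A bound for the degree}

Let $0\ne F=\sum c_\beta Y^\beta\in\sP_0$ and $h\in\mN$. Put $K=2h+2$. By
Proposition~\ref{prop:mono}, Theorem~\ref{thm:half} and Lemma~\ref{lem:unique}, we
have $F=\Psi^\sharp$ with $\Psi\in\cH_K$ of the form \eqref{eq:poly}. Thus
\begin{equation}\label{eq:Zexp}
F=\sum_{\alpha\in\cA}Z^\alpha\Psi_\alpha^\sharp,\qquad
0\ne\Psi_\alpha^\sharp\in\Lambda_h,
\end{equation}
and every point of $I_h=(\frac1{2h+2},\frac1{2h})$ is admissible.

\begin{lemma}\label{lem:degree}
Suppose that, for each $s_0\in\mC_+$, we have $F(s_0+i\tau)=O(\tau^A)$ as
$\tau\to+\infty$ outside a set of density zero. Then $c_\beta=0$ whenever
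$|\beta|>2A$.
\end{lemma}

\begin{proof}
Let $c_\beta\ne0$, $h\ge\|\beta\|$ and $\sigma_0\in I_h$. Lemmas~\ref{lem:dom} and
\ref{lem:recur} give $e(\sigma_0)\le A$. Expanding $Z^\alpha=(1+Y)^\alpha$ in
\eqref{eq:Zexp}, we see that some $\alpha\in\cA$ satisfies $\alpha_j\ge\beta_j$ for
all $j$. Hence
\[
\tfrac12|\beta|-\sigma_0\|\beta\|\le e_\alpha(\sigma_0)\le A .
\]
Now let $h\to\infty$, so that $\sigma_0\to0$.
\end{proof}

\subsection{Crossing the imaginary axis}

Let $\mathcal V$ be the space described in the theorem, and let $\mathcal B$ be the
finite set of $\beta$ with $\frac12|\beta|+\varepsilon\|\beta\|\le A$. This set is
closed under decreasing the entries of $\beta$. Hence the linearly independent
families $(Z^\beta)_{\beta\in\mathcal B}$ and $(Y^\beta)_{\beta\in\mathcal B}$ have
the same span, and by (F1) this span lies in $\mathcal V$. It suffices to prove that
\begin{equation}\label{eq:goal}
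\text{every nonzero }F\in\mathcal V\text{ has }c_\beta\ne0
\text{ for some }\beta\in\mathcal B .
\end{equation}
Indeed, \eqref{eq:goal} forces $F-\sum_{\beta\in\mathcal B}c_\beta Y^\beta$ to vanish
for every $F\in\mathcal V$.

So let $0\ne F\in\mathcal V$. By the Phragm\'en--Lindel\"of principle,
$F(s)=O(|t|^A)$ uniformly for $\sigma\ge-\varepsilon$ as $|t|\to\infty$. By
Lemma~\ref{lem:degree}, we may define
\[
d=\max\{|\beta|:c_\beta\ne0\},\qquad
q=\min\{\|\beta\|:c_\beta\ne0,\ |\beta|=d\}.
\]
We shall show that $\frac d2+\varepsilon q\le A$, which proves \eqref{eq:goal}.

Fix $h>q$. The expansion \eqref{eq:Zexp} is obtained from $\sum c_\beta Y^\beta$ by
substituting $Y_j=Z_j-1$ for $j\le h$. Hence $|\alpha|\le d$ on $\cA$, and an index
$\alpha\in\mN_0^h$ with $|\alpha|=d$ belongs to $\cA$ exactly when $c_\alpha\ne0$.
Since $q\sigma<\frac12$ on $I_h$, the indices with $|\alpha|<d$ do not attain the
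maximum defining $e$, and
\[
e(\sigma)=\tfrac d2-q\sigma,\qquad\sigma\in I_h .
\]

Take $\sigma_1<\sigma_2$ in $I_h$. Lemmas~\ref{lem:dom} and \ref{lem:recur} give
$s_1=\sigma_1+it_1$ and an attached sequence with
$|F(s_1+i\tau_n)|\ge c\tau_n^{e(\sigma_1)}$. Let $\varphi$ be the polynomial of degree
at most one with $\varphi(-\varepsilon)=A$ and $\varphi(\sigma_2)=e(\sigma_2)$. It
has real coefficients and is nonnegative on $[-\varepsilon,\sigma_2]$. Given
$\eta>0$, choose $T>0$ with $\eta T^2\ge A$, and consider
\[
f_n(s)=F(s+i\tau_n)\,\tau_n^{-\varphi(s)+\eta(s-s_1)^2}
\]
on the rectangle $-\varepsilon\le\sigma\le\sigma_2$, $|t-t_1|\le T$. It is
holomorphic there for large $n$, and
\[
\re(s-s_1)^2\le(1+\varepsilon)^2-(t-t_1)^2 .
\]
We use \eqref{eq:upper} on the right side of the rectangle, and
$F(s+i\tau_n)=O(\tau_n^A)$ on the other three sides. This gives
$f_n=O(\tau_n^{\eta(1+\varepsilon)^2})$ on the boundary, and hence at $s_1$.
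Therefore $e(\sigma_1)-\varphi(\sigma_1)\le\eta(1+\varepsilon)^2$ for every
$\eta>0$.

The affine function $\frac d2-q\sigma-\varphi(\sigma)$ thus vanishes at $\sigma_2$
and is nonpositive at $\sigma_1<\sigma_2$. So it is nonpositive at $-\varepsilon$,
that is, $\frac d2+\varepsilon q\le A$.

This proves the second assertion of the theorem. The first follows, since every
$F\in\sP_\theta$ belongs to $\mathcal V$ for some $A$.\hfill$\Box$

\section{Proofs of Results of Section \ref{sec:cons}}\label{sec:last}

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
We may assume that $A\ge0$. The only products in Theorem~\ref{thm:main} with
$\frac12|\beta|+\varepsilon\|\beta\|<\frac12+2\varepsilon$ are $1$ and $\zeta(s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
By Theorem~\ref{thm:main} and \eqref{eq:formal}, $\sP$ is the polynomial algebra in
the independent variables $Z_1,Z_2,\dots$. This gives its units and characters.
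Every matrix over $\sP$ has its entries in some $\mC[Z_1,\dots,Z_m]$, and this
algebra is a retract of $\sP$. Projective freeness therefore follows from the
Quillen--Suslin theorem, see \cite{Lam}. The statements on $\mathrm E_n$ follow in
the same way from three known results: $\mathrm{SL}_n=\mathrm E_n$ over
$\mC[Z_1,\dots,Z_m]$ for $n\ge3$ \cite{Sus}; $\mathrm{SL}_2\ne\mathrm E_2$ over
$\mC[Z_1,Z_2]$ \cite{Coh}; and elementary length over $\mC[Z_1]$ is unbounded for
each $n\ge2$ \cite{Kal}.

For the stable rank we use the unimodular row
\[
\big(Z_1,\dots,Z_m,\ Z_1Z_{m+1}+\dots+Z_mZ_{2m}-1\big),
\]
as in \cite{CS}. Suppose that it is reducible. Substituting $Z_{m+j}=\overline{Z_j}$
for $j\le m$, and $0$ for the later variables, we get a continuous map
$\mC^m\to\mC^m\setminus\{0\}$ that is the identity on the unit sphere. This
contradicts Brouwer's theorem. Hence the stable rank exceeds every $m$.
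\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
In case (2), $a_n=M(n)-M(n-1)+O(n^\delta)=O(n^\delta)$. So $F\in\sR$ in both cases,
and partial summation gives
\[
F(s)=R(s)+s\int_1^\infty\Delta(x)x^{-s-1}dx,
\]
where $R$ is a rational function bounded at infinity.

(1) This formula shows that $F\in\sP_\theta$, and Theorem~\ref{thm:half} applies. For
$k=1$ we get $F=\sum_{j=0}^dC_j\zeta^j$ with $C_j\in\sR_1$. A squarefree $n>1$ has no
divisor in $\mN_1$ other than $1$. So $a_n=\sum_{j\ge1}b_j\,j^{\omega(n)}$, where
$b_j$ is the constant term of $C_j$.

(2) Here $F\in\sP_0$, and $F$ has finitely many poles in $\mC_+$. Let $s_0\in\mC_+$.
By Plancherel's theorem, $|F(s_0+i\tau)|^2\tau^{-2}$ is integrable at $+\infty$. The
set where $|F(s_0+i\tau)|>\tau^{1/2}$ thus has finite logarithmic measure, and hence
density zero. Lemma~\ref{lem:degree} with $A=\frac12$ gives $F=c_0+\sum_kc_kY_k$. By
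Proposition~\ref{prop:mono}, $F-\sum_{k\le K}c_kY_k\in\sR_K$ for every $K$. So $F$ has
a pole at $\frac1k$ whenever $c_k\ne0$, and only finitely many $c_k$ are nonzero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bag} B. Bagchi, \emph{The statistical behaviour and universality properties
of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian
Statistical Institute, Calcutta, 1981.

\bibitem{BS} A. Brudnyi and A. Sasane, \emph{On algebras of Dirichlet series invariant
under permutations of coefficients}, arXiv preprint, April 2024.

\bibitem{Coh} P. M. Cohn, \emph{On the structure of the $\mathrm{GL}_2$ of a ring},
Publ. Math. IH\'ES 30 (1966), 5--53.

\bibitem{CS} G. Corach and F. D. Su\'arez, \emph{Dense morphisms in commutative Banach
algebras}, Trans. Amer. Math. Soc. 304 (1987), 537--547.

\bibitem{Dah} G. Dahlquist, \emph{On the analytic continuation of Eulerian products},
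Ark. Mat. 1 (1952), 533--554.

\bibitem{DGMS} A. Defant, D. Garc\'ia, M. Maestre and P. Sevilla-Peris,
\emph{Dirichlet series and holomorphic functions in high dimensions}, Cambridge Univ.
Press, 2019.

\bibitem{DS} A. Defant and I. Schoolmann, \emph{Holomorphic functions of finite order
generated by Dirichlet series}, arXiv:2107.10153.

\bibitem{Est} T. Estermann, \emph{On certain functions represented by Dirichlet
series}, Proc. London Math. Soc. (2) 27 (1928), 435--448.

\bibitem{Ham} H. Hamburger, \emph{\"Uber die Riemannsche Funktionalgleichung der
$\zeta$-Funktion}, Math. Z. 10 (1921), 240--254.

\bibitem{HR} G. H. Hardy and M. Riesz, \emph{The general theory of Dirichlet's
series}, Cambridge Univ. Press, 1915.

\bibitem{Kal} W. van der Kallen, \emph{$\mathrm{SL}_3(\mC[X])$ does not have bounded
word length}, Lecture Notes in Math. 966, Springer, 1982, 357--361.

\bibitem{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

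\bibitem{LW} E. Landau and A. Walfisz, \emph{\"Uber die Nichtfortsetzbarkeit einiger
durch Dirichletsche Reihen definierter Funktionen}, Rend. Circ. Mat. Palermo 44
(1920), 82--86.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd
ed., Oxford Univ. Press, 1995.

\bibitem{MMT} G. Martin, M. J. Mossinghoff and T. S. Trudgian, \emph{Fake mu's},
arXiv:2112.05227.

\bibitem{MY} G. Martin and C. H. Yip, \emph{Oscillation results for the summatory
functions of fake mu's}, arXiv:2411.06610.

\bibitem{Pan1} \L. Pa\'nkowski, \emph{Joint universality and generalized strong
recurrence with rational parameter}, arXiv:1503.06931.

\bibitem{Pan2} \L. Pa\'nkowski, \emph{Joint universality of the Riemann zeta-function
with arbitrary real shift parameters}, arXiv:2610.41600.

\bibitem{Per} A. Perelli, \emph{Converse theorems: from the Riemann zeta function to
the Selberg class}, arXiv:1605.02354.

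\bibitem{Sar} A. Saraeb, \emph{Unimodular fake M\"obius functions}, arXiv:2512.18936.

\bibitem{Ste} N. Steinmetz, \emph{\"Uber die faktorisierbaren L\"osungen
gew\"ohnlicher Differentialgleichungen}, Math. Z. 170 (1980), 169--180.

\bibitem{Sus} A. A. Suslin, \emph{On the structure of the special linear group over
polynomial rings}, Math. USSR Izv. 11 (1977), 221--238.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd
ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.

\bibitem{Vor} S. M. Voronin, \emph{Theorem on the ``universality'' of the Riemann
zeta-function}, Math. USSR Izv. 9 (1975), 443--453.

\end{thebibliography}

\end{document}
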